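\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{problema}{Problem}
\renewcommand{\theproblema}{\Alph{problema}}
\numberwithin{equation}{section}

\newcommand{\mbs}{\mathbb S}
\newcommand{\mbb}{\mathbb B}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\pao}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Sobolev Sch\"onflies problem in higher dimensions]{Sobolev homeomorphisms and the Sch\"onflies problem in higher dimensions}
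\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ parametrize the boundary of a topological ball $\overline\Omega\subset\mbr^n$, $n\ge4$, via the unit sphere. We show that a continuous $W^{1,p}$-extension of $\varphi$ with values in $\Omega$ can be replaced by a homeomorphic one whenever $1\le p\le\lfloor n/2\rfloor$, with $p<2$ if $n=4$. No regularity of $\pao$ is needed. For every $n\ge5$ the exponent $\lfloor n/2\rfloor$ is sharp, already for the round ball. As an application, we characterize the flat spheres in $\mbs^n$ all of whose parametrizations extend to Sobolev homeomorphisms. Some of them have positive volume.
\end{abstract}
\maketitle

\section{Introduction}

The Jordan--Sch\"onflies theorem has a counterpart in every dimension. By the work of Brown \cite{Brown60,Brown62}, a locally flat $(n-1)$-sphere $\Sigma\subset\mbs^n$ is \emph{flat}: it is the image of the equator $\mbs=\mbs^{n-1}$ under a self-homeomorphism of $\mbs^n$. Hence every \emph{parametrization}, that is, every homeomorphism $\varphi:\mbs\to\Sigma$, extends to a homeomorphism of $\mbs^n$. This paper is about the Sobolev regularity of such extensions when $n\ge4$.

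The two sides of $\Sigma$ can be treated separately. We identify a hemisphere with the open unit ball $\mbb\subset\mbr^n$, and call a bounded domain $\Omega\subset\mbr^n$ a \emph{Jordan domain} if some homeomorphism $\overline\mbb\to\overline\Omega$ maps $\mbb$ onto $\Omega$. There are two basic questions.

\begin{problema}\label{probA}
When does a given parametrization $\varphi:\mbs\to\pao$ have a homeomorphic extension $\overline\mbb\to\overline\Omega$ in $W^{1,p}(\mbb,\mbr^n)$?
\end{problema}

\begin{problema}\label{probB}
For which flat spheres $\Sigma\subset\mbs^n$ and which $p$ do all parametrizations of $\Sigma$ extend to homeomorphisms in $W^{1,p}(\mbs^n,\mbs^n)$?
\end{problema}

For $n=2$, Problem \ref{probB} is the subject of the paper \cite{KX} by Koskela and Xu. They found a Jordan curve of positive area that has this property for all $p<2$.

Problem \ref{probA} comes with an obvious necessary condition. Call a continuous map $u:\overline\mbb\to\overline\Omega$ an \emph{admissible extension} of $\varphi$ if $u=\varphi$ on $\mbs$ and $u(\mbb)\subset\Omega$. Homeomorphic extensions are admissible, so there has to be an admissible extension in $W^{1,p}$. Our main result says that, up to half of the dimension, injectivity imposes no further condition.

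\begin{theorem}\label{main}
Let $n\ge5$ and $1\le p\le\lfloor n/2\rfloor$, or let $n=4$ and $1\le p<2$. Let $\Omega\subset\mbr^n$ be a Jordan domain and $\varphi:\mbs\to\pao$ a homeomorphism. If $\varphi$ has an admissible extension $u\in W^{1,p}(\mbb,\mbr^n)$, then it has a homeomorphic extension $H:\overline\mbb\to\overline\Omega$ in $W^{1,p}(\mbb,\mbr^n)$, and
$$\int_\mbb|DH|^p\le C(n,p)\int_\mbb|Du|^p.$$
For $n\ge5$, $H$ can be chosen locally bi-Lipschitz in $\mbb$.
\end{theorem}

If $\Omega$ is convex, then the harmonic extension of $\varphi$ is admissible. The classical trace theory \cite{Gagliardo} therefore gives the following.

\begin{corollary}\label{convex}
Let $n$ and $p>1$ be as in Theorem \ref{main}, and let $\Omega$ be a bounded convex domain. A homeomorphism $\varphi:\mbs\to\pao$ has a homeomorphic $W^{1,p}$-extension if and only if
\begin{equation}\label{douglas}
\int_\mbs\int_\mbs\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{n+p-2}}\,dx\,dy<\infty.
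\end{equation}
\end{corollary}

Both statements break down as soon as $p$ passes $\lfloor n/2\rfloor$. The obstruction comes from the homotopy groups of spheres.

\begin{theorem}\label{sharp}
Let $2\le d\le n-3$ and suppose that $\pi_d(\mbs^{n-d-1})\ne0$. There is a homeomorphism $\varphi:\mbs\to\mbs$ that has an admissible extension in $W^{1,q}(\mbb,\mbr^n)$ for all $q<d+1$, but no homeomorphic extension in $W^{1,p}(\mbb,\mbr^n)$ for any $p>d$. This applies to $d=\lfloor n/2\rfloor$ for every $n\ge5$.
\end{theorem}

For $d=\lfloor n/2\rfloor$ the required class is that of the identity when $n$ is odd, and that of the Hopf map or one of its suspensions when $n$ is even. Since $\pi_d(\mbs^2)\ne0$ for all $d\ge2$ by \cite{IMW}, one may also always take $d=n-3$.

For $p=1$, Theorem \ref{main} leads to an explicit answer to Problem \ref{probA}. Given $\eps>0$, a compact set $F\subset\Omega$ and $w\in\pao$, let $\ell_{\eps,F}(w)$ be the infimum of the lengths of curves of diameter at most $\eps$ that start in $F$, end at $w$ and otherwise lie in $\Omega$.

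\begin{theorem}\label{one}
Let $\Omega\subset\mbr^n$, $n\ge4$, be a Jordan domain. A homeomorphism $\varphi:\mbs\to\pao$ has a homeomorphic $W^{1,1}$-extension if and only if for every $\eps>0$ there is a compact set $F\subset\Omega$ with $\ell_{\eps,F}\circ\varphi\in L^1(\mbs)$.
\end{theorem}

This in turn settles Problem \ref{probB} for all $n\ge4$ and all $p$. Lengths and diameters in $\mbs^n$ refer to the spherical metric.

\begin{theorem}\label{all}
Let $\Sigma\subset\mbs^n$, $n\ge4$, be a flat sphere.
\begin{enumerate}[\rm(i)]
\item Some parametrization of $\Sigma$ has no continuous $W^{1,p}$-extension for any $p>1$.
\item All parametrizations of $\Sigma$ extend to homeomorphisms in $W^{1,1}(\mbs^n,\mbs^n)$ if and only if both components $\Omega$ of $\mbs^n\setminus\Sigma$ have the following property. For every $\eps>0$ there are a compact set $F\subset\Omega$ and $L<\infty$ such that each Cantor set in $\Sigma$ contains a point $w$ with $\ell_{\eps,F}(w)\le L$.
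\end{enumerate}
There are flat spheres of positive $n$-measure that satisfy the condition in {\rm(ii)}.
\end{theorem}

In the plane, homeomorphic Sobolev extensions have been studied in many papers, including \cite{BJKXZ,KX,KO21,KO23,Zhang}. Problem \ref{probA} was solved there by Koski, Onninen and Xu \cite{KOX} for $1<p<\infty$. Koskela, Li, Zhou and Zhu \cite{KLZZ} solved both problems for $p=1$ in terms of the inner distance. These proofs depend on hyperbolic geodesics and the Riemann mapping theorem. Hencl, Koski and Onninen \cite{HKO} gave sufficient conditions for $n=3$ and $\Omega=\mbb$, and asked whether a Sobolev extension can always be replaced by a homeomorphic one. Corollary \ref{convex} and Theorem \ref{sharp} address this question for $n\ge4$. The only earlier results in these dimensions that we know of are the radial extension of a map that is already Sobolev on $\mbs$ and the quasiconformal extension theory of Tukia and V\"ais\"al\"a \cite{TV}. We do not treat $n=3$. We also do not know whether Theorem \ref{main} holds for $n=4$ and $p\ge2$, or for those $p\ge\lfloor n/2\rfloor+1$ that are not covered by Theorem \ref{sharp}.

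The exponent $\lfloor n/2\rfloor$ is known from the problem of the sign of the Jacobian. Hencl and Mal\'y \cite{HM} used linking numbers to prove rigidity above it, and counterexamples below it were given in \cite{CHT,HV}. For Theorem \ref{main} we start from an arbitrary homeomorphic extension and move it until it nearly agrees with $u$ on the $\lfloor n/2\rfloor$-skeleton of a fine grid. Then we squeeze most of the ball towards this skeleton. The squeezing is a homeomorphic version of the Federer--Fleming projection \cite{FF}, used for Sobolev maps by White \cite{White} and Bethuel \cite{Bethuel}. Skeleta of dimension $d$ with $2d+2\le n$ can be moved freely \cite{BK,Gluck,Homma}, and this would give $p<\lfloor n/2\rfloor$. In the critical dimension the cells do link and cross, and we show that they can be passed through each other at an arbitrarily small cost in energy. For $n=4$ there is no smoothing theorem to start from, and we use an infinite iteration instead.

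In the variational approach to nonlinear elasticity \cite{Ball}, one minimizes an energy among injective maps with given boundary values. Theorem \ref{main} says that, in its range of exponents, the infimum of the $p$-energy is the same up to a constant factor as without the injectivity constraint.

The paper is organized as follows. Section \ref{prel} contains the preliminaries. Theorem \ref{main} is proved in Section \ref{high} for $n\ge5$ and in Section \ref{four} for $n=4$. Section \ref{ex} contains the proof of Theorem \ref{sharp}, and Section \ref{last} those of Theorem \ref{one} and Theorem \ref{all}.

\section{Preliminaries}\label{prel}

A \emph{majorant} is a positive continuous function. A map $f$ is a \emph{fine limit} of a family of maps if for every majorant $\delta$ some member $g$ of the family satisfies $|f-g|<\delta$ everywhere. We write PL for piecewise linear and use the standard facts about subdivisions and general position, see \cite{RS}. The letter $C$ denotes a constant that may change from line to line.

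We need two results from the literature. The first one follows from the classification of PL structures, because $H^3(\mbb;\mbz_2)=0$. See also \cite{Connell}. It is false for $n=4$, since $\mbr^4$ contains exotic open balls \cite{DF}.

\begin{theorema}{\rm(\cite[Essays I and IV]{KS})}\label{PL}
Let $n\ge5$. Every homeomorphism of $\mbb$ onto an open set $\Omega\subset\mbr^n$ is a fine limit of PL homeomorphisms of $\mbb$ onto $\Omega$.
\end{theorema}

\begin{theorema}{\rm(\cite{OU})}\label{OU}
Every non-atomic Borel probability measure on $\mbs$ with full support is the image of the normalized surface measure under a self-homeomorphism of $\mbs$.
\end{theorema}

\begin{definition}
A \emph{tiling} of a bounded open set $U\subset\mbr^n$ is a locally finite cover of $U$ by closed dyadic cubes $Q\subset U$ with disjoint interiors, such that $\diam Q\le\dist(Q,\partial U)$ and the side lengths of touching cubes differ at most by a factor of $4$.
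\end{definition}

Whitney's construction gives, for each majorant $\delta$, a tiling with $\diam Q\le\min_Q\delta$ for all $Q$. Fix a tiling of $\mbb$. The \emph{cell} of $x\in\mbb$ is the relatively open face containing $x$ of a smallest cube containing $x$. Since dyadic cubes are nested, the cells partition $\mbb$, and the boundary of a cell is a union of cells of comparable size. In each cell choose a \emph{center}, which may be any point of the concentric cube of half the size. Coning from the centers in the order of increasing dimension triangulates $\mbb$. The simplices are uniformly non-degenerate, and the vertices of an $n$-simplex are centers of cells of dimensions $0,1,\dots,n$.

Let $1\le d<n$. The \emph{$d$-skeleton} $K$ of the tiling is the union of the cells of dimension at most $d$. Each $n$-simplex $\sigma$ meets $K$ in a $d$-dimensional face $\sigma_K$. Let $\lambda_v$ be the barycentric coordinate of the vertex $v$. Given numbers $0<\eta_v\le1$ with $\eta_v=1$ for $v\in K$, set
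\begin{equation}\label{squeeze}
t=\sum_{v\in K}\lambda_v,\qquad R=\frac1t\sum_{v\in K}\lambda_v\,v,\qquad T_\eta=\frac{\sum_v\eta_v\lambda_v\,v}{\sum_v\eta_v\lambda_v}.
\end{equation}
The map $R$, defined almost everywhere, is a retraction onto $K$. The map $T_\eta$ is a bi-Lipschitz self-map of each simplex and fixes $K$ pointwise. It extends by the identity to a homeomorphism of $\overline\mbb$.

\begin{lemma}\label{retr}
Let $1\le p<d+1$ and let $\sigma$ be an $n$-simplex. The following hold with $C=C(n,p)$.
\begin{enumerate}[\rm(i)]
\item We have $|DR|+|DT_\eta|\le C/t$. If $g$ is Lipschitz on $\sigma_K$, then
$$\int_\sigma|D(g\circ R)|^p\le\frac{C|\sigma|}{\mathcal H^d(\sigma_K)}\int_{\sigma_K}|Dg|^p\,d\mathcal H^d.$$
\item If $G$ is $C^1$ or PL on $\sigma$, then $G\circ T_\eta\to G\circ R$ in $W^{1,p}(\sigma)$ as $\eta_v\to0$ for the vertices $v\notin K$ of $\sigma$.
\item If the centers are chosen independently and uniformly at random, then $\mathbb E\,t(y)^{-p}\le C$ for every $y\in\mbb$.
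\end{enumerate}
\end{lemma}

\begin{proof}
The pointwise bound follows from
$$DT_\eta=\frac{\sum_v\eta_v\,(v-T_\eta)\otimes\nabla\lambda_v}{\sum_v\eta_v\lambda_v},$$
which also holds for $R$ with $\eta_v=0$ for $v\notin K$. Write $x\in\sigma$ as $ty+(1-t)z$, where $y=R(x)\in\sigma_K$ and $z$ lies in the opposite face. The volume element is a constant multiple of $t^d(1-t)^{n-d-1}\,dt\,dy\,dz$. Since $t^{d-p}$ is integrable, (i) follows.

We have $T_\eta\to R$ and $DT_\eta\to DR$ almost everywhere. For $G\in C^1$, (ii) is then dominated convergence. If $G$ is affine on the simplices of a subdivision of $\sigma$, then for almost every $x$ the point $R(x)$ is interior to a $d$-simplex of this subdivision. Near that point the derivative of $G$ in the directions parallel to $\sigma_K$ is constant. As $DR(x)$ takes its values in these directions, the same argument applies.

For (iii), we have $t=1$ on $K$. Let $y$ lie in a cell $P$ of dimension $j>d$ with center $c$. Write $y=(1-\theta)c+\theta y'$ with $y'\in\partial P$. Then $t(y)=\theta\,t(y')$ and $\theta\ge|y-c|/\diam P$, so that $\mathbb E\,\theta^{-p}\le C$ because $p<j$. Given $c$, the number $t(y')$ only depends on centers of cells of lower dimension. The claim follows by induction on $j$.
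\end{proof}

The next notion keeps track of how far our homeomorphisms move points.

\begin{definition}
A \emph{control cover} of a bounded open set $U$ is a locally finite cover $\mathcal V=\mathcal V_1\cup\dots\cup\mathcal V_N$ by open sets $V\Subset U$, such that the members of each $\mathcal V_i$ are pairwise disjoint and, for each $\eps>0$, only finitely many members have diameter larger than $\eps$. A homeomorphism of $U$ is \emph{controlled} if it is a composition of at most $2N$ PL homeomorphisms, each of which maps every member of one family $\mathcal V_i$ onto itself and fixes all points outside these members.
\end{definition}

A controlled homeomorphism extends by the identity to $\overline U$. The images of a compact set under all controlled homeomorphisms lie in one compact subset of $U$.

\begin{lemma}\label{covers}
{\rm(i)} For every $U$ and $\eps>0$ there are a control cover of $U$ and a majorant $\delta_{U,\eps}\le\eps$ such that each ball $B(y,\delta_{U,\eps}(y))$ lies in a member of the cover, and controlled homeomorphisms move points by at most $\eps$.

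{\rm(ii)} Let $K$ be closed in $\mbb$ and let $b:K\to\mbb$ be continuous with $|b(x)-x|\to0$ as $|x|\to1$. There is a control cover of $\mbb$ such that each segment $[x,b(x)]$ lies in one of its members.
\end{lemma}

\begin{proof}
For (i), slightly enlarge the cubes of a fine tiling. Each of them meets boundedly many others, so they split into $N(n)$ disjoint families.

For (ii), choose $r_i\uparrow1$ so that every segment $[x,b(x)]$ that meets $\{|y|\le r_i\}$ lies in $\{|y|<r_{i+1}\}$. Then every such segment lies in one of the sets $A_0=\{|y|<r_2\}$ and $A_i=\{r_i<|y|<r_{i+2}\}$, $i\ge1$. The segments in $A_i$ are shorter than some $l_i$, where $l_i\to0$. Intersect $A_i$ with the open cubes of each of the $2^n$ grids $4l_i(\mbz^n+e)$, $e\in\{0,\frac12\}^n$. Sort the resulting sets according to $e$ and the parity of $i$.
\end{proof}

Finally, the Meyers--Serrin approximation allows us to assume in Theorem \ref{main} that $u$ is smooth in $\mbb$. Then every sufficiently fine tiling satisfies
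\begin{equation}\label{riemann}
\sum_Q|Q|\max_Q|Du|^p\le2\int_\mbb|Du|^p.
\end{equation}

\section{Proof of Theorem \ref{main} for $n\ge5$}\label{high}

In this section $K$ is the triangulated $d$-skeleton of a tiling of $\mbb$, and
$$\text{either}\quad 2d+2\le n,\qquad\text{or}\quad n\ge5\ \text{ and }\ d=\lfloor n/2\rfloor.$$
The first case will be used in Section \ref{four}. For a PL map $f$ on $K$ put
$$\Delta(f)=\{(x,y):x\ne y,\ f(x)=f(y)\}.$$
We call $f:K\to\mbr^n$ \emph{generic} if $\dim\Delta(f)\le2d-n$, a set of negative dimension being empty. A \emph{reparametrization} is a homeomorphism of $K$ that fixes the simplices of dimension less than $d$ pointwise and is a bi-Lipschitz self-map of each $d$-simplex. For a $d$-simplex $\tau$ of $K$ we use the metric
$$\mathfrak d_\tau(f,g)=\mathcal H^d(\{x\in\tau:f(x)\ne g(x)\})+\|Df-Dg\|_{L^d(\tau)}.$$
A map $f$ is \emph{approximated} by a family of maps if, for any positive numbers $\kappa_\tau$, some member $g$ satisfies $\mathfrak d_\tau(f,g)<\kappa_\tau$ for all $\tau$.

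Suppose that $\mathfrak d_\tau(f_\nu,f)\to0$, that $\Psi$ is Lipschitz on a set containing the images of $\tau$, and that $\Theta$ is a reparametrization. The integrals of $|Df|^d$ and $|Df_\nu|^d$ over $\{f_\nu\ne f\}$ tend to zero, and hence
\begin{equation}\label{cont}
\mathfrak d_\tau(\Psi\circ f_\nu\circ\Theta,\ \Psi\circ f\circ\Theta)\to0.
\end{equation}
Approximations can therefore be composed. If $f_1$ is approximated by maps $\Psi_1\circ f_0\circ\Theta_1$ and $f_2$ by maps $\Psi_2\circ f_1\circ\Theta_2$, then $f_2$ is approximated by the maps $\Psi_2\circ\Psi_1\circ f_0\circ\Theta_1\circ\Theta_2$. One chooses $\Psi_2$ and $\Theta_2$ first.

\begin{proposition}\label{move}
Let $\mathcal V$ be a control cover of $U\subset\mbr^n$. Let $f,f':K\to U$ be proper generic PL maps such that each segment $[f(x),f'(x)]$ lies in a member of $\mathcal V$. Then $f'$ is approximated by maps $\Psi\circ f\circ\Theta$, where $\Psi$ is controlled and $\Theta$ is a reparametrization. If $2d+2\le n$, then $f'=\Psi\circ f$ for a controlled $\Psi$.
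\end{proposition}

We first move a single vertex. This is done by a shear, as in Klee's trick \cite{Klee}.

\begin{lemma}\label{vertex}
Let $g:K\to U$ be proper and affine on the simplices of a subdivision $\mathcal K$. Let $\lambda$ be the barycentric coordinate of a vertex of $\mathcal K$, let $e\ne0$, and let $\pi$ be the orthogonal projection along $e$. Suppose that an open set $V\Subset U$ contains the convex hull $P$ of the images of $\supp\lambda$ under $g$ and $g+\lambda e$. Suppose also that
\begin{equation}\label{proj}
\dim\Delta(\pi\circ g)\le2d+1-n,\qquad\dim\big(\Delta(\pi\circ g)\cap(\mathcal K^{d-1}\times K)\big)\le0,
\end{equation}
where $\mathcal K^{d-1}$ is the union of the simplices of dimension less than $d$. Then $g+\lambda e$ is approximated by maps $\Psi\circ g\circ\Theta$, where $\Psi$ is a PL homeomorphism with compact support in $V$ and $\Theta$ is a reparametrization supported in $g^{-1}(V)$. If $2d+2\le n$, then $g+\lambda e=\Psi\circ g$ for such a $\Psi$.
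\end{lemma}

\begin{proof}
Fix a PL function $\theta:\mbr^n\to[0,1]$ with compact support in $V$ and $\theta=1$ on $P$. We may split $\lambda$ into finitely many non-negative PL summands and add them one at a time. This changes neither $\pi\circ g$ nor $g^{-1}(V)$, and the support of $\lambda$ is still mapped into $P$. After dividing $e$ by a large integer, it thus suffices to treat the case where $|e\cdot\nabla\theta|\le1/2$ and $\lambda:K\to[0,1]$ is any PL function with $\theta\circ g=1$ on its support.

Let $K_0$ be a finite subcomplex of $\mathcal K$ containing $g^{-1}(V)$. Suppose that $\phi:K_0\to[0,1]$ is PL and constant on the fibers of $\pi\circ g|_{K_0}$. Then $\phi=\bar\phi\circ\pi\circ g$ for a PL function $\bar\phi\ge0$ on $e^\perp$. The map
$$\Psi(y)=y+\min\{\bar\phi(\pi y),\theta(y)\}\,e$$
is strictly increasing on each line parallel to $e$. So it is a PL homeomorphism supported in $\supp\theta$, and
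\begin{equation}\label{shear}
\Psi\circ g=g+\min\{\phi,\theta\circ g\}\,e.
\end{equation}

{\bf Case 1: $n\ge2d+2$.} Here $\pi\circ g$ is injective, and we take $\phi=\lambda$.

{\bf Case 2: $n=2d+1$.} Subdivide $K_0$ so that $\pi\circ g$ is simplicial, and let $A$ be the set of vertices. By \eqref{proj}, all fibers with more than one point lie in $A$. Since $d\ge2$, for every $\kappa>0$ there is a PL function $\zeta:[0,\infty)\to[0,1]$ that increases strictly from $0$ to $1$ on an interval $[0,\delta]$, equals $1$ afterwards, and satisfies
\begin{equation}\label{zeta}
\int_0^\delta\zeta'(r)^d\,r^{d-1}\,dr<\kappa.
\end{equation}
This condition is scale invariant, so $\delta$ can be as small as we wish. Put
$$\lambda'=\min\{\lambda,\ (2\zeta(\dist_\infty(\cdot,A))-1)_+\},$$
where the distance is taken in the maximum norm. This PL function vanishes near $A$, and the maps $g+\lambda'e$ approximate $g+\lambda e$ as $\kappa,\delta\to0$. We take $\phi=\lambda'$.

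{\bf Case 3: $n=2d$.} Now $d\ge3$. Subdivide as in Case 2. Replacing $\lambda$ by $\lambda'$, we may assume that $\lambda$ vanishes near $A$. By \eqref{proj}, $\pi\circ g$ is injective on each simplex and identifies only vertices and edges. Moreover, an open edge that is identified with another one lies in an open $d$-simplex of $\mathcal K$. Let $x_1,\dots,x_k$ be a fiber consisting of interior points of such edges. Each $x_i$ has a small neighborhood $N_i$ with affine coordinates in $(-1,1)^d$ in which the edge is the first axis. We choose them so that the only identifications involving the $N_i$ are those between corresponding points of the axes. We also require that each $N_i$ either lies in $g^{-1}(V)$ or has $\theta\circ g=0$ on it.

Split $\lambda$ into summands with small supports. If the support of a summand misses all identified edges, we argue as in Case 1. So we may assume that $\lambda$ has compact support in $N_1$, and we regard it as a function on $(-1,1)^d$.

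For small $s>0$, take a chain of at most $2/s$ adjacent cubes
$$Q_l=[ls,(l+1)s]\times[-s/2,s/2]^{d-1}\subset(-1,1)^d$$
covering the part of the axis that lies in $\supp\lambda$. Let $\rho_1$ be the $\dist_\infty$-distance to the finitely many points where the axis meets the boundaries of these cubes. Let $\rho_2=\dist_\infty(\cdot,\partial Q_l)$ in $Q_l$ and $\rho_2=0$ outside the cubes. Then $\rho_1=\rho_2$ on the part of the axis inside the cubes. Choose $\zeta$ as in \eqref{zeta} with $\kappa=s^d$, and with $\delta<s/4$ so small that $\zeta'\ge1/s$ on $(0,\delta)$. Define
$$\phi=\min\{\lambda,\zeta\circ\rho_1\}\ \text{ on }N_1,\qquad\phi=\min\{\lambda,\zeta\circ\rho_2\}\ \text{ on }N_2,\dots,N_k,$$
and $\phi=0$ elsewhere. This function is constant on fibers, so \eqref{shear} applies. On $N_1$, the map $\Psi\circ g$ converges to $g+\lambda e$ as $s\to0$, by \eqref{zeta}.

On the other $N_i$ the function $\zeta\circ\rho_2$ has large energy, which we remove by a reparametrization. Nothing has to be done if $\theta\circ g=0$ on $N_i$. Otherwise, define $\Theta$ in each $Q_l\subset N_i$ as follows. Let $r$ be the $\dist_\infty$-distance from the midpoint of $Q_l$. On the shell $\frac s2\exp(-1/s)\le r\le\frac s2$, let $\Theta$ preserve the rays from the midpoint, with $\rho_2\circ\Theta\le\delta$ and
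$$\zeta\circ\rho_2\circ\Theta=s\log\frac s{2r}.$$
On the remaining small cube let $\Theta$ be the dilation onto $\{\rho_2\ge\delta\}$. Then $\Theta$ is a bi-Lipschitz self-map of $Q_l$ that fixes $\partial Q_l$, and $|D\Theta|\le Cs/r$ on the shell. Hence
$$\int_{Q_l}\big(|D\Theta|^d+|D(\zeta\circ\rho_2\circ\Theta)|^d\big)\le Cs^{d-1}.$$
Put $\Theta=\id$ elsewhere. The map $\Psi\circ g\circ\Theta$ agrees with $g$ on $N_i$ outside the cubes, which have total measure at most $Cs^{d-1}$. Since $g$, $\lambda$ and $\theta$ are fixed Lipschitz maps, \eqref{shear} gives
$$\sum_l\int_{Q_l}|D(\Psi\circ g\circ\Theta)|^d\le Cs^{d-2}.$$
This tends to zero because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{move}]
Choose a subdivision $\mathcal K$ on whose simplices $f$ and $f'$ are affine. Take it so fine that, for each vertex $z$, the convex hull of the images of its closed star under $f$ and $f'$ lies in some $V_z\in\mathcal V$. By properness, each $V$ equals $V_z$ for only finitely many $z$. Choose points $c(z)$ independently and uniformly at random in small balls about $f'(z)$, and extend $c$ affinely. If the balls are small enough, the convex hulls still lie in $V_z$ when the images under $c$ are included.

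Order the vertices first by the index of the family $\mathcal V_i$ containing $V_z$, then by $V_z$, and then arbitrarily. We pass from $f$ to $c$ by moving the vertices in this order. Each move replaces a proper map $g$ by $g+\lambda_ze$, where $e=c(z)-f(z)$ is independent of $g$ and has an absolutely continuous distribution.

We claim that, almost surely, all intermediate maps are generic and all moves satisfy \eqref{proj}. It suffices to check this on finite subcomplexes, where only finitely many moves occur. So assume inductively that $g$ is generic, and let $\tau,\tau'$ be open simplices. By Sard's theorem for the map $(x,y,s)\mapsto(g(x)-g(y))/s$, for almost every $e$ the set of $(x,y)\in\tau\times\tau'$ for which $g(x)-g(y)$ is a non-zero multiple of $e$ has dimension at most $\dim\tau+\dim\tau'+1-n$. Together with $\dim\Delta(g)\le2d-n\le0$, this gives \eqref{proj}. In particular $\pi\circ g$ is injective on each simplex.

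Next, fix the direction of $e$. For $\tau\ne\tau'$ the set $\Delta(\pi\circ g)\cap(\tau\times\tau')$ is convex. If it is non-empty and has the maximal dimension $2d+1-n$, then $g(x)-g(y)$ does not vanish identically on it. The same is then true of the affine map
$$g(x)-g(y)+(\lambda_z(x)-\lambda_z(y))e$$
for all lengths of $e$ except at most one. So $g+\lambda_ze$ is generic almost surely. This proves the claim.

The same argument applies to the passage from $f'$ to $c$. We fix a choice of $c$ that works for both and reverse the second passage, which does not affect \eqref{proj}. We have now joined $f$ to $f'$ in $2N$ stages. Each stage uses one family $\mathcal V_i$ and makes finitely many moves in each of its members $V$. Apply Lemma \ref{vertex} to these moves and compose the approximations by \eqref{cont}. The sets $V$ are disjoint, and so are their preimages, so this can be done for all $V\in\mathcal V_i$ at once. Composing the $2N$ stages in the same way completes the proof.
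\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge5$]
Every self-homeomorphism of $\mbs$ extends radially, so $\varphi$ has some homeomorphic extension $h$. By Theorem \ref{PL} we may take $h$ to be PL in $\mbb$. Let $d=\lfloor n/2\rfloor$, and let $K$ be the $d$-skeleton of a fine tiling satisfying \eqref{riemann}. Interpolate $u$ affinely on the simplices of $K$ and perturb the values at the vertices into general position. If the tiling is fine enough and the perturbation small enough, we obtain a generic PL map $a:K\to\Omega$ with $|a-u|\to0$ at $\mbs$ and
\begin{equation}\label{aenergy}
\sum_\sigma|\sigma|\max_{\sigma_K}|Da|^p\le C\int_\mbb|Du|^p.
\end{equation}

The map $b=h^{-1}\circ a$ is generic and PL. Since $u=h$ on $\mbs$, we have $|b(x)-x|\to0$ as $|x|\to1$. By Lemma \ref{covers}(ii), Proposition \ref{move} applies to the inclusion $K\to\mbb$ and $b$. Hence $b$ is approximated by maps $\Psi\circ\Theta$, and by \eqref{cont} the map $a$ is approximated by the maps $G\circ\Theta$, where $G=h\circ\Psi$. Each such $G$ is a homeomorphic extension of $\varphi$ that is PL in $\mbb$. As $p\le d$, Lemma \ref{retr}(i) and \eqref{aenergy} allow us to fix $G$ and $\Theta$ with
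$$\sum_\sigma\int_\sigma|D(G\circ\Theta\circ R)|^p\le C\int_\mbb|Du|^p.$$

Extend $\Theta$ to each $\sigma$ by $\bar\Theta(ty+(1-t)z)=t\Theta(y)+(1-t)z$, in the notation of the proof of Lemma \ref{retr}. This defines a homeomorphism of $\mbb$ that is a bi-Lipschitz self-map of each $\sigma$, and $R\circ\bar\Theta=\Theta\circ R$. Set
$$H=G\circ T_\eta\circ\bar\Theta.$$
Then $H$ is a homeomorphic extension of $\varphi$ and is locally bi-Lipschitz in $\mbb$. By Lemma \ref{retr}(ii), $H\to G\circ\Theta\circ R$ in $W^{1,p}(\sigma)$ as the $\eta_v$ at the vertices $v\notin K$ of $\sigma$ tend to zero. Each vertex belongs to finitely many simplices, so we can choose all $\eta_v$ so that the sum of the errors is as small as we wish. This gives the desired estimate.
\end{proof}

\section{Proof of Theorem \ref{main} for $n=4$}\label{four}

In this section $n=4$, $d=1$ and $1\le p<2$. Without Theorem \ref{PL} we cannot make an extension regular on any open set. We make it regular on finer and finer $1$-skeleta instead.

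Let $a:K\to U$ be a proper PL embedding. A continuous map $c:K\to U$ is \emph{$\eps$-near} $a$ if $|c-a|<\delta_{U,\eps}\circ a$. By general position, $c$ is then a fine limit of proper PL embeddings $a'$ that are $\eps$-near $a$. For each of them, Lemma \ref{covers}(i) and Proposition \ref{move} give a homeomorphism $\Psi$ of $\overline U$ with
\begin{equation}\label{push}
\Psi\circ a'=a,\qquad|\Psi-\id|\le\eps,\qquad\Psi=\id\ \text{ on }\partial U.
\end{equation}
The first lemma is a non-compact version of Homma's theorem, and the proof is his back-and-forth argument \cite{Gluck,Homma}.

\begin{lemma}\label{homma}
Let $g$ be a homeomorphic extension of $\varphi$, and suppose that $g|_K$ is $\eps$-near a proper PL embedding $a:K\to\Omega$. There is a homeomorphic extension $g'$ of $\varphi$ with $g'|_K=a$ and $|g'-g|\le3\eps$.
\end{lemma}

\begin{proof}
Let $\iota:K\to\mbb$ be the inclusion, $g_0=g$ and $\eps_0=\eps$. As soon as $g_i$ is defined, choose $\eps_{i+1}\le\eps_i/2$ so that $g_i$ and $g_i^{-1}$ vary by at most $\eps_i$ over distances up to $\eps_{i+1}$.

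Let $i$ be even, and assume that $g_i\circ\iota$ is $\eps_i$-near $a$. Choose $a'$ so close to $g_i\circ\iota$ that $g_i^{-1}\circ a'$ is $\eps_{i+1}$-near $\iota$. Take $\Psi_i$ from \eqref{push} and put $g_{i+1}=\Psi_i\circ g_i$. Then $g_{i+1}^{-1}\circ a$ is $\eps_{i+1}$-near $\iota$. The same step with the roles of $\mbb$ and $\Omega$ interchanged gives $g_{i+2}=g_{i+1}\circ\Psi_{i+1}^{-1}$ such that $g_{i+2}\circ\iota$ is $\eps_{i+2}$-near $a$.

For even $i$ we have $|g_{i+1}-g_i|\le\eps_i$ and
$$|g_{i+2}-g_i|=|\Psi_i\circ g_i\circ\Psi_{i+1}^{-1}-g_i|\le2\eps_i.$$
For odd $i$ the same estimates hold for the inverses. So both $g_i$ and $g_i^{-1}$ converge uniformly, and $g'=\lim g_i$ is as required.
\end{proof}

\begin{lemma}\label{replace}
Let $v$ be an admissible extension of $\varphi$ that is smooth in $\mbb$, let $K$ be the $1$-skeleton of a tiling, and let $\omega$ be a majorant. There is a homeomorphic extension $g'$ of $\varphi$ that is a fine limit of smooth maps $v'$ with $|Dv'-Dv|<\omega$ on $K$. If a homeomorphic extension $g$ satisfies $|g-v|<\delta_{\Omega,\eps}\circ v$ in $\mbb$, then we can have $|g'-g|\le3\eps$.
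\end{lemma}

\begin{proof}
Interpolate $v$ on the triangulation of a much finer tiling and perturb the vertices. This gives a PL map $\bar a:\mbb\to\Omega$, as close to $v$ as we wish in the fine sense, such that $|D\bar a-Dv|<\omega/2$ and $a=\bar a|_K$ is a proper embedding. If $g$ is given, we may assume that $g|_K$ is $\eps$-near $a$.

If $g$ is not given, take any homeomorphic extension $h$. Choose a PL embedding $b:K\to\mbb$ so close to $h^{-1}\circ a$ that $h\circ b$ is $1$-near $a$ and $|b(x)-x|\to0$ at $\mbs$. Lemma \ref{covers}(ii) and Proposition \ref{move} give a controlled $\Psi$ with $\Psi|_K=b$. Put $g=h\circ\Psi$ and $\eps=1$.

In both cases let $g'$ be given by Lemma \ref{homma}. A fine mollification of $\bar a$ is as close as we wish to $g'$ in a neighborhood of $K$, and its derivative differs from $Dv$ by less than $\omega$. Glue it to a fine mollification of $g'$ by a cut-off function that equals one near $K$. The result is $v'$.
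\end{proof}

Each use of Lemma \ref{retr}(i) loses a constant factor, which we cannot afford infinitely often. The following lemma shows that nothing is lost after the first retraction.

\begin{lemma}\label{noloss}
Let $R$ be the retraction of a tiling and let $\kappa_\sigma>0$ for each $4$-simplex $\sigma$. There is $\eta$ with the following property. For every $\eps>0$ there are a finer tiling with cubes of diameter at most $\eps$ and with retraction $R'$, and a homeomorphism $Z$ of $\mbb$ with $|Z-\id|\le\eps$ that is a bi-Lipschitz self-map of each $\sigma$, such that
$$\|R'\circ Z\circ T_\eta-R\|_{W^{1,p}(\sigma)}<\kappa_\sigma\qquad\text{for all }\sigma.$$
\end{lemma}

\begin{proof}
The centers of the finer tiling will be random. It suffices to make the expectation of the $p$-th power of the above norm smaller than $2^{-i}\kappa_\sigma^p$ for the $i$-th simplex $\sigma$. We describe the choices for one $\sigma$, and ``small'' refers to this bound. The only choices shared by several simplices are $\eta$ and the new tiling, which only need to be small enough and fine enough.

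Write $y=(y',y'')\in\mbr\times\mbr^3$, where $y'$ is the coordinate along the segment $\sigma_K$. Fix a small $\gamma>0$. Let $\vartheta:\mbr^3\to\mbr^3$ act radially in each unit cube centered at a point of $\mbz^3$. It collapses the concentric cube of side $1-\gamma$ to the center, fixes the boundary, and is affine on the radial segments in between. Its Lipschitz constant is at most $C/\gamma$.

Write $T=T_\eta=(T',T'')$. The $y''$-component of $R$ is constant on $\sigma$. By Lemma \ref{retr}(ii) we can therefore fix $\eta$ so that both $\|T-R\|_{W^{1,p}(\sigma)}$ and $\gamma^{-1}\|DT''\|_{L^p(\sigma)}$ are small. Let $\nu$ be the image of the measure $|DT|^p\,dx$ on $\sigma$ under $T$. It is absolutely continuous, and $\nu(\sigma)\le C|\sigma|$.

Choose finitely many disjoint closed boxes $I\times J\subset\mbr\times\mbr^3$ in the interior of $\sigma$. For each of them choose a smooth function $\chi:I\to[0,1]$ that vanishes near $\partial I$, in such a way that the sets $\{\chi=1\}\times J$ cover all of $\sigma$ except for a set of small $\nu$-measure. Let $s$ be a small dyadic number and $0\le\mu\le1$. If $y'\in I$ and $y''$ lies in a cube of side $s$ that is centered in $s\mbz^3$ and contained in $J$, put
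$$Z_\mu(y)=\big(y',\ y''+(1-\mu)\chi(y')\,(s\vartheta(y''/s)-y'')\big).$$
Put $Z_\mu=\id$ elsewhere in $\sigma$. For $\mu>0$ this is a bi-Lipschitz self-map of $\sigma$. For all $\mu$ we have $|Z_\mu-\id|\le Cs$ and
\begin{equation}\label{round}
|D(Z_\mu\circ T)-DT|\le C\gamma^{-1}|DT''|+Cs\max|\chi'|\,|DT|.
\end{equation}
The right-hand side is small in $L^p(\sigma)$ when $s$ is small.

Let $Y$ be the set of the above points $y$ for which $\chi(y')=1$ and $y''$ lies in a collapsed cube. The collapsed cubes are periodic and have density $(1-\gamma)^3$. Hence, as $s\to0$, the $\nu$-measure of $(\{\chi=1\}\times J)\setminus Y$ tends to at most $3\gamma\,\nu(I\times J)$. Fix $s$ so that $Cs\le\eps$, the right-hand side of \eqref{round} is small, and $\nu(\sigma\setminus Y)$ is small.

Take a new tiling whose cubes meeting $\sigma$ have side at most $s$. Its $1$-skeleton $K'$ contains $\sigma\cap(\mbr\times s\mbz^3)$, and so it contains $Z_0(Y)$. Write $\rho_\mu=R'\circ Z_\mu\circ T$. Then $|\rho_\mu-T|\le Cs$. By Lemma \ref{retr}(i) and (iii), for every $\mu>0$,
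$$\mathbb E\int_{T^{-1}(\sigma\setminus Y)}|D\rho_\mu|^p\le C\int_{T^{-1}(\sigma\setminus Y)}|D(Z_\mu\circ T)|^p.$$
This is small by \eqref{round} and the choice of $s$. The integral of $|DT|^p$ over the same set is $\nu(\sigma\setminus Y)$, which is also small.

For almost every $x\in T^{-1}(Y)$, the point $Z_0(T(x))$ is interior to a $1$-simplex of $K'$ parallel to the $y'$-axis, and $D(Z_0\circ T)(x)$ takes its values in this direction. Near that point $R'$ is smooth on each adjacent $4$-simplex and is the identity on the $1$-simplex. Thus $D\rho_\mu\to D(Z_0\circ T)$ almost everywhere on $T^{-1}(Y)$ as $\mu\to0$. The convergence is bounded uniformly in the centers, because $|DR'|\le C$ near $K'$. By \eqref{round}, the expectation of $\int_{T^{-1}(Y)}|D\rho_\mu-DT|^p$ is small for small $\mu>0$. We take $Z=Z_\mu$ on $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
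Put $M=\|Du\|_{L^p(\mbb)}$. We construct homeomorphic extensions $g_i$ of $\varphi$, numbers $\eps_i$, smooth admissible extensions $v_i$ with
\begin{equation}\label{close}
|g_i-v_i|<\delta_{\Omega,\eps_i}\circ v_i,
\end{equation}
retractions $R_i$ onto $1$-skeleta $K_i$, and homeomorphisms $W_i$ of $\overline\mbb$ that fix $\mbs$ and are locally bi-Lipschitz in $\mbb$. We write $u_i=v_i\circ R_i\circ W_i$. By Lemma \ref{retr}(ii) these maps are in $W^{1,p}_{\rm loc}$.

Let $W_0=\id$ and let $R_0$ come from a tiling satisfying \eqref{riemann}. Lemma \ref{replace} with $v=u$ and a small $\omega$ gives $g_0$. For any $\eps_0>0$ it also gives $v_0$ satisfying \eqref{close}, and $\|Du_0\|_{L^p}\le CM$ by Lemma \ref{retr}(i).

Suppose that step $i$ is complete. Composition with $v_i$ from the left and with $W_i$ from the right is locally continuous in $W^{1,p}$. So we can apply Lemma \ref{noloss} to $R_i$ with numbers $\kappa_\sigma$ so small that its conclusion implies
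$$\|D(v_i\circ R'\circ Z\circ T_\eta\circ W_i)-Du_i\|_{L^p(\mbb)}\le2^{-i}M.$$
The lemma first provides $\eta$, and we put $W_i'=T_\eta\circ W_i$. Then we choose $\eps_i'>0$ and let $R_{i+1}=R'$ and $W_{i+1}=Z\circ W_i'$, with $R'$ and $Z$ corresponding to $\eps_i'$. Next, apply Lemma \ref{replace} to $v_i$, $g_i$ and $K_{i+1}$. It gives $g_{i+1}$, and after we have chosen $\eps_{i+1}$ it gives $v_{i+1}$ satisfying \eqref{close}. The map $R_{i+1}\circ W_{i+1}$ takes its values in $K_{i+1}$. Hence, if $\omega$ was small enough,
$$\|Du_{i+1}-Du_i\|_{L^p(\mbb)}\le2^{1-i}M.$$

By construction,
$$|g_{i+1}-g_i|\le3\eps_i,\qquad|W_{i+1}'-W_i'|\le2\eps_i',\qquad|R_{i+1}\circ W_{i+1}-W_i'|\le2\eps_i'.$$
The number $\eps_i$ is chosen after $g_i$. We require that $\eps_i\le\eps_{i-1}/2$ and that $|g_i(x)-g_i(y)|>12\eps_i$ whenever $|x-y|\ge2^{-i}$. Then $g_i$ converges uniformly to a homeomorphic extension $g$ of $\varphi$. Likewise $\eps_i'$ is chosen after $W_i'$, and the same requirement makes $W_i'$ converge uniformly to a homeomorphism $W$ of $\overline\mbb$ that fixes $\mbs$. The bounded maps $u_i$ converge almost everywhere to $H=g\circ W$, and their derivatives converge in $L^p(\mbb)$. Thus $H\in W^{1,p}(\mbb,\mbr^4)$ and $\|DH\|_{L^p}\le CM$.
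\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{ex}

We construct boundary maps that are arbitrarily close to the identity in the trace norm, but force many pairs of distant $d$-dimensional caps to link. They are related to the barbell maps of Budney and Gabai \cite{BG}. The use of linking on well-chosen $d$-dimensional surfaces follows \cite{HM}.

Put $j=n-d-1\ge2$ and fix a non-zero $\beta\in\pi_d(\mbs^j)$. We work in the upper half-space. Points of its boundary are written as
$$z=(x,y)\in\mbr^{d-1}\times\mbr^{j+1}=\mbr^{n-1},$$
and $e_1$ is the first basis vector of $\mbr^{j+1}$.

\bigskip
{\it Construction of an isotopy.}
\bigskip

For an integer $M\ge1$ let
$$X=\{0,4,\dots,4(M-1)\}^{j+1},\qquad Y=X+20Me_1.$$
For $b\in Y$ define $\mu_b:\mbs^j\to\mbr^{j+1}$ by $\mu_b(\omega)=b+\omega/3$. For $a\in X$ let $O_a$ be the complement in $\mbr^{j+1}$ of the closed balls of radius $1/4$ about the points of $\mbz^{j+1}\setminus\{a\}$. This set is simply connected. Choose a smooth map $\gamma_a:\mbr^{d-1}\times\mbr\to O_a$, with $|\gamma_a|\le CM$ and $\gamma_a=a$ outside $[\frac14,\frac34]^d$, that represents the class
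\begin{equation}\label{class}
\sum_{b\in Y}\mu_b\circ\beta\in\pi_d(O_a).
\end{equation}

Let $\chi$ be a smooth function supported in $B(0,1/8)\subset\mbr^{j+1}$ and equal to one on $B(0,1/16)$. The flow of the time-dependent vector field
$$\big(0,\ \chi(y-\gamma_a(x,s))\,\partial_s\gamma_a(x,s)\big),\qquad0\le s\le1,$$
translates $\{x\}\times B(a,1/16)$ along the loop $\gamma_a(x,\cdot)$. It does not move the corresponding balls about the other lattice points. Perform these flows for all $a\in X$, one after another. We obtain a smooth isotopy $\Phi_s$, $0\le s\le1$, supported in $[\frac14,\frac34]^{d-1}\times B(0,CM)$, with $\Phi_0=\id$.

Let $K$ be the $(d-1)$-skeleton of the unit grid of $\mbr^{n-1}$. A point within distance $1/16$ of $K$ has $j+1$ coordinates within $1/16$ of integers. Hence $\Phi_1$ is the identity on the $1/16$-neighborhood of $K$. Define $t$ and $T_\eta$ for this grid by \eqref{squeeze}, using midpoints as centers and the same $\eta_v=\eta$ for all $v\notin K$. Set
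$$\psi_s=T_\eta^{-1}\circ\Phi_s\circ T_\eta.$$
This isotopy is supported in a ball $B_M=B(0,C_0M)$. We take $C_0$ so large that $B_M$ also contains the $2$-neighborhood of $[0,1]^{d-1}\times(X\cup Y)$.

\bigskip
{\it An admissible extension close to the identity.}
\bigskip

There is $t_0<1$, depending only on $n$, such that $\Phi_1$ is supported in $\{t\le t_0\}$. Since
$$t\circ T_\eta=\frac t{t+\eta(1-t)}\ge t,$$
the map $\psi_1$ is the identity on the $r_0$-neighborhood of $K$, where $0<r_0<1/2$ depends only on $n$. Moreover, $\psi_1$ is supported in $B_M\cap\{t\le C\eta\}$. By the formula for the volume element in the proof of Lemma \ref{retr}, this set has measure at most $C(M)\eta^d$. We have $|DT_\eta|\le C/\eta$ and $|DT_\eta^{-1}|\le C/(1-t)$, so $|D\psi_1|\le C(M)/\eta$. The map
$$u(z,s)=\big(z+(1-s/\eta)_+(\psi_1(z)-z),\ s\big)$$
extends $\psi_1$, preserves the open upper half-space, and satisfies
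\begin{equation}\label{upper}
\int|Du-I|^q\le C(M)\,\eta^{d+1-q},\qquad1\le q\le d+1.
\end{equation}

\bigskip
{\it A lower bound for homeomorphic extensions.}
\bigskip

Let $\hat\psi_s$ be any isotopy of $\mbr^{n-1}$ with $\hat\psi_0=\id$ that agrees with $\psi_s$ on $B_M$. Let $H$ be a self-homeomorphism of the closed upper half-space with boundary values $\hat\psi_1$, which is in $W^{1,p}$ on bounded sets for some $d<p<\infty$. We claim that
\begin{equation}\label{lower}
\int_{B_M\times(0,1)}|DH|^p\ge c(n,p)\,M^{n+p-d}.
\end{equation}

Extend $H$ to a homeomorphism of $\mbr^n$, and hence of $\mbs^n=\mbr^n\cup\{\infty\}$, by
$$H(z,s)=\begin{cases}(\hat\psi_1(z),s),&-1\le s\le0,\\(\hat\psi_{s+2}(z),s),&-2\le s\le-1,\\(z,s),&s\le-2.\end{cases}$$
For $a\in X\cup Y$ let $D_a=[0,1]^{d-1}\times[a,a+e_1]$. This is a $d$-cube with $\partial D_a\subset K$. Given $\xi\in\mbr^{n-1}$ with $|\xi|<r_0$ and $h\in(\frac12,1)$, consider the $(d+1)$-cell
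$$P_a=\{(z+\min\{1,(1+s)_+\}\,\xi,\ s):z\in D_a,\ -3\le s\le h\}.$$
Its relative boundary $\partial P_a$ is an unknotted $d$-sphere. We call the part $E_a$ of $\partial P_a$ in $\{s\ge0\}$ a \emph{cap} at $a$.

Suppose that there are caps at some $a\in X$ and some $b\in Y$ whose images under $H$ both have diameter less than $M$. The boundaries of the caps are fixed by $H$. Hence $H(E_a)\subset\{y_1<10M\}$ and $H(E_b)\subset\{y_1>10M\}$. Furthermore, $H$ fixes the part of $\partial P_b$ in $\{s\le0\}$, so all of $H(\partial P_b)$ lies in $\{y_1>10M\}$.

The set $N=\mbs^n\setminus H(\partial P_b)$ is homotopy equivalent to $\mbs^j$. It contains the product $[\frac14,\frac34]^{d-1}\times O_a\times[-\frac52,-1]$, which gives a homotopy class of maps $O_a\to N$. Under it $\mu_b$ becomes a homotopy equivalence. Indeed, at height $-5/2$, where $H$ is the identity, $\mu_b$ is a meridian of the unknotted sphere $\partial P_b$. The other spheres $\mu_{b'}$ bound balls in $N$. So the image of the class \eqref{class} in $\pi_d(N)$ is not zero.

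Now compare two maps $\partial P_a\to N$. The first is $H$. It is null-homotopic because $P_a\cap P_b=\emptyset$. The second equals $H$ on $E_a$ and the identity on the rest of $\partial P_a$. It is null-homotopic because its values lie in the half-space $\{y_1<10M\}\subset N$. The two maps differ only on the $d$-cube $[\frac14,\frac34]^{d-1}\times\{a\}\times[-2,-1]$. Up to a change of the time parameter of $\gamma_a$, the first map is given there by
$$(x,a,s)\mapsto\big(T_\eta^{-1}(x,\gamma_a(x,s+2)),\ s\big).$$
Let $\eta$ increase to $1$ in this formula. All the maps $T_\eta$ fix $K\supset\partial D_b$ pointwise, and $T_1=\id$. So this is a homotopy in $N$, relative to the boundary of the cube, to the graph of $\gamma_a$. The classes of our two maps therefore differ by plus or minus the image of \eqref{class}. This is a contradiction.

Consequently, for one of the sets $X$ and $Y$, every cap $E_a$ at every point $a$ of that set satisfies $\diam H(E_a)\ge M$. A cap consists of $2d+1$ boxes of dimension $d<p$. For almost all $\xi$ and $h$, Morrey's inequality on these boxes gives
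$$M^p\le C\int_{E_a}|DH|^p\,d\mathcal H^d.$$
Integrating over $\xi$ and $h$ yields $M^p\le C\int_{U_a\times(0,1)}|DH|^p$, where $U_a$ is the $r_0$-neighborhood of $D_a$. These $M^{j+1}=M^{n-d}$ sets are disjoint, and \eqref{lower} follows.

\bigskip
{\it Construction of $\varphi$.}
\bigskip

Take disjoint balls $B_i$ of radius $2^{-i}$ in a bounded part of $\mbr^{n-1}$, and put $M_i=2^{i^2}$. Transplant the isotopy for $M_i$ to $B_i$ by the similarity that maps $B_{M_i}$ onto $B_i$. Together these isotopies form an isotopy $\hat\psi_s$ of $\mbr^{n-1}$. Let $\varphi=\hat\psi_1$.

By \eqref{upper} we can choose $\eta=\eta_i$ so that the transplanted extension $u_i$ satisfies $\|Du_i-I\|_{L^q}\le2^{-i}$ for $1\le q\le d+1-1/i$. Then $\id+\sum_i(u_i-\id)$ is a continuous extension of $\varphi$ that preserves the open half-space. It is the identity outside a bounded set, and it is in $W^{1,q}$ on bounded sets for all $q<d+1$.

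If a homeomorphic extension of $\varphi$ were in $W^{1,p}$ on bounded sets for some $p>d$, then by \eqref{lower} and scaling its energy over $B_i\times(0,1)$ would be at least $c\,2^{-in}M_i^{p-d}$. This tends to infinity, which is impossible. A M\"obius transformation of the half-space onto $\mbb$ now gives Theorem \ref{sharp}.\qed

\section{Proofs of Theorem \ref{one} and Theorem \ref{all}}\label{last}

The functions $\ell_{\eps,F}$ are universally measurable. Indeed, the $L$-Lipschitz curves on $[0,1]$ that compete in the definition form a Borel subset of $C([0,1],\mbr^n)$, so their endpoints form an analytic set. By the Jankov--von Neumann theorem, such a curve can also be selected as a universally measurable function of its endpoint. See \cite[Theorems 18.1 and 21.10]{Kechris}.

\begin{proof}[Proof of Theorem \ref{one}]
Let $H$ be a homeomorphic $W^{1,1}$-extension and $\eps>0$. For $r$ close to $1$, the images of all radial segments $[r\xi,\xi]$ have diameter at most $\eps$. With $F=H(r\mbs)$, the number $\ell_{\eps,F}(\varphi(\xi))$ is at most the length of this image, which is integrable over $\xi\in\mbs$.

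For the converse, by Theorem \ref{main} it suffices to find an admissible extension in $W^{1,1}$. In order to be able to mollify, we first represent $\Omega$ as a smooth retract of a convex set. Let $h$ be a homeomorphic extension of $\varphi$. Choose a smooth majorant $\delta$ on $\mbb$ with $4\delta<\dist(h,\pao)$, and a smooth map $\tilde h$ with $|\tilde h-h|<\delta/2$. Choose a smooth map $f:\Omega\to\mbb$ so close to $h^{-1}$ that $|y-\tilde h(f(y))|<\delta(f(y))$ and $|f-h^{-1}|\to0$ at $\pao$. Let $\chi:\mbr^n\to B(0,2)$ be smooth and equal to the identity on $B(0,1)$. Define
$$J(y)=(y,f(y)),\qquad\Pi(y,x)=\tilde h(x)+\delta(x)\,\chi\Big(\frac{y-\tilde h(x)}{\delta(x)}\Big).$$
Then $\Pi$ maps $\mbr^n\times\mbb$ smoothly into $\Omega$, and
\begin{equation}\label{Pi}
\Pi\circ J=\id,\qquad|\Pi(y,x)-h(x)|\le3\delta(x).
\end{equation}

Let $F_i$ be the compact set given for $\eps=1/i$, and put $\ell_i=\ell_{1/i,F_i}\circ\varphi$. For almost every $\xi$, select measurably a competing curve $\gamma^i_\xi:[0,1]\to\overline\Omega$ from $F_i$ to $\varphi(\xi)$ with Lipschitz constant at most $\ell_i(\xi)+2$. Put $r_i=1-2^{-i}$. Define a path $V^i_\xi:[0,1)\to\mbr^n\times\mbb$ in three pieces. For $r\le r_i$ it is $(0,r\xi)$. On $[r_i,r_{i+1}]$ it moves affinely to $J(\gamma^i_\xi(0))$. On $[r_{i+1},1)$ it is $J\circ\gamma^i_\xi$, affinely reparametrized. The first two pieces lie in a compact convex set independent of $\xi$. So the length of $\Pi\circ V^i_\xi$ is at most $\ell_i(\xi)+M_i$ for a constant $M_i\ge1$.

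By Lusin's theorem we can choose, one after another, disjoint compact sets $E_i\subset\mbs$ such that $\xi\mapsto\gamma^i_\xi$ is continuous on $E_i$ and
$$\int_{\mbs\setminus(E_1\cup\dots\cup E_i)}(\ell_{i+1}+M_{i+1})\le2^{-i}.$$
They cover almost all of $\mbs$. Put $V(r\xi)=V^i_\xi(r)$ for $\xi\in E_i$. Then
\begin{equation}\label{radial}
\int_\mbs\int_0^1|\partial_r(\Pi\circ V)(r\xi)|\,dr\,d\xi<\infty.
\end{equation}
On each smaller ball, $V$ takes its values in a compact subset of $\mbr^n\times\mbb$ and $\partial_rV$ is integrable. Moreover, the second component of $V(r\xi)$ tends to $\xi$ uniformly as $r\to1$. For large $i$ this holds because $\diam\gamma^i_\xi\le1/i$, and for each of the remaining $i$ because the curves $\gamma^i_\xi$, $\xi\in E_i$, form a compact family.

The map $V$ is smooth near the origin. Mollify it elsewhere, by convolution in $r$ and by averaging over small rotations, using a partition of unity in $r$. By convexity the values stay in $\mbr^n\times\mbb$. On each compact annulus the mollifications and their radial derivatives converge in $L^1$, with values in a fixed compact set. A sufficiently fine mollification $\tilde V$ therefore retains both \eqref{radial} and the uniform convergence of the second component. By \eqref{Pi}, $u_0=\Pi\circ\tilde V$ is a smooth admissible extension.

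Finally let $u(r\xi)=u_0(\theta(r)\xi)$, where $\theta$ is a diffeomorphism of $[0,1)$ equal to the identity near $0$. The integral in \eqref{radial} is the same for $u$ as for $u_0$. The integral of the tangential derivatives is at most $C+C\int_0^1A(s)(\theta^{-1})'(s)\,ds$, where $A(s)=\int_\mbs|\nabla_\xi u_0(s\xi)|\,d\xi$. This is finite if $(\theta^{-1})'$ decays fast enough at $1$. Then $u\in W^{1,1}(\mbb,\mbr^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Fix a parametrization $\varphi_0$ of $\Sigma$.

(i) In a coordinate chart of $\mbs$, take disjoint cubes $Q_i$ with $\diam Q_i\to0$. In each $Q_i$ choose two balls whose images under $\varphi_0$ are at a distance $\delta_i>0$. Divide $Q_i$ into cubes of side $s_i$, color them as a checkerboard, and shrink each to half of its size. Since $n-1\ge2$, some homeomorphism of $Q_i$ that fixes $\partial Q_i$ maps the black cubes into the first ball and the white ones into the second. Let $\varphi$ be the composition of $\varphi_0$ with all these homeomorphisms. The integral in \eqref{douglas} is at least $c\,\delta_i^p|Q_i|s_i^{1-p}$ for every $i$. If $s_i$ decreases fast enough, this is unbounded for every $p>1$. So $\varphi$ is not the trace of a $W^{1,p}$-map.

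(ii) Stereographic projection from a point of one component of $\mbs^n\setminus\Sigma$ maps the other one bi-Lipschitzly onto a Jordan domain. A continuous map that is in $W^{1,1}$ on both hemispheres is in $W^{1,1}$ on $\mbs^n$. Hence it suffices to consider one Jordan domain $\Omega$ at a time.

Suppose that $\Omega$ has the stated property, and let $\varphi$ be a parametrization. The measurable set $\{\ell_{\eps,F}\circ\varphi>L\}$ contains no Cantor set, so it has measure zero. Theorem \ref{one} gives the extension.

Suppose that the property fails for some $\eps$. Let $F_i$ be increasing compact sets whose interiors exhaust $\Omega$. For each $i\ge1$ there is a Cantor set in $\pao$ on which $\ell_{\eps,F_i}>4^i$. Let $\nu_i$ be a non-atomic probability measure on it, and let $\nu_0$ be the image of the normalized surface measure under $\varphi_0$. By Theorem \ref{OU}, some parametrization $\varphi$ maps the normalized surface measure to $\nu=\sum_{i\ge0}2^{-i-1}\nu_i$. Every compact set $F\subset\Omega$ lies in $F_i$ for large $i$, and then $\int\ell_{\eps,F}\,d\nu\ge2^{i-1}$. By Theorem \ref{one}, $\varphi$ has no homeomorphic $W^{1,1}$-extension.

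For the last claim, let $\Gamma\subset\mbr^2$ be the Jordan curve of \cite[Theorem 1.1]{KX}. It has positive area, and all its parametrizations extend to $W^{1,1}$-homeomorphisms of $\mbs^2$. By \cite[Theorem 1.2]{KLZZ}, this forces both components of $\mbs^2\setminus\Gamma$ to have finite inner diameter. By the Gehring--Hayman theorem \cite{GH}, the images of the radii under the two Riemann maps then have uniformly bounded lengths. Their terminal parts have uniformly small diameters, since the Riemann maps are continuous up to the boundary.

Let $g:\overline{\mathbb D}\to\overline G$ be the Riemann map onto the bounded component $G$, and put
$$\Sigma=\partial\big(G\times(-1,1)^{n-2}\big).$$
This sphere is flat by the planar Jordan--Sch\"onflies theorem. It has positive $n$-measure since it contains $\Gamma\times[-1,1]^{n-2}$. From the inside, a point $(g(\zeta),z)\in\Sigma$ is reached by the curve $s\mapsto(g(s\zeta),sz)$, $s_0\le s\le1$. From the outside, it is reached along an exterior conformal radius in the first factor if $|\zeta|=1$, and along a radial segment in the second factor otherwise. So on both sides and for every $\eps>0$, the function $\ell_{\eps,F}$ is bounded for a suitable $F$.
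\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. \textbf{63} (1977), 337--403.

\bibitem{Bethuel} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BK} R. H. Bing and J. M. Kister, \emph{Taming complexes in hyperplanes}, Duke Math. J. \textbf{31} (1964), 491--511.

\bibitem{BJKXZ} O. Bouchala, J. J\"a\"askel\"ainen, P. Koskela, H. Xu and X. Zhou, \emph{Homeomorphic Sobolev extensions of parametrizations of Jordan curves}, arXiv:2408.00506.

\bibitem{Brown60} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{Brown62} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

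\bibitem{BG} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem{CHT} D. Campbell, S. Hencl and V. Tengvall, \emph{Approximation of $W^{1,p}$ Sobolev homeomorphism by diffeomorphisms and the signs of the Jacobian}, Adv. Math. \textbf{331} (2018), 748--829.

\bibitem{Connell} E. H. Connell, \emph{Approximating stable homeomorphisms by piecewise linear ones}, Ann. of Math. (2) \textbf{78} (1963), 326--338.

\bibitem{DF} S. DeMichelis and M. H. Freedman, \emph{Uncountably many exotic $\mbr^4$'s in standard 4-space}, J. Differential Geom. \textbf{35} (1992), 219--254.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{Gagliardo} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

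\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

\bibitem{Gluck} H. Gluck, \emph{Embeddings in the trivial range}, Ann. of Math. (2) \textbf{81} (1965), 195--210.

\bibitem{HKO} S. Hencl, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions from two to three dimensions}, J. Funct. Anal. \textbf{286} (2024), 110371.

\bibitem{HM} S. Hencl and J. Mal\'y, \emph{Jacobians of Sobolev homeomorphisms}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 233--242.

\bibitem{HV} S. Hencl and B. Vejnar, \emph{Sobolev homeomorphism that cannot be approximated by diffeomorphisms in $W^{1,1}$}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 183--202.

\bibitem{Homma} T. Homma, \emph{On the imbedding of polyhedra in manifolds}, Yokohama Math. J. \textbf{10} (1962), 5--10.

\bibitem{IMW} S. O. Ivanov, R. Mikhailov and J. Wu, \emph{On nontriviality of certain homotopy groups of spheres}, Homology Homotopy Appl. \textbf{18} (2016), 337--344.

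\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton Univ. Press, 1977.

\bibitem{Klee} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.

\bibitem{KX} P. Koskela and H. Xu, \emph{Sobolev homeomorphisms and Jordan curves with positive area}, arXiv:2611.07322.

\bibitem{KO21} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions}, J. Eur. Math. Soc. \textbf{23} (2021), 4065--4089.

\bibitem{KO23} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem}, Adv. Math. \textbf{413} (2023), 108795.

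\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. (2) \textbf{42} (1941), 874--920.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Quasiconformal extension from dimension $n$ to $n+1$}, Ann. of Math. (2) \textbf{115} (1982), 331--348.

\bibitem{White} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. \textbf{160} (1988), 1--17.

\bibitem{Zhang} Y. R.-Y. Zhang, \emph{Schoenflies solutions of conformal boundary values may fail to be Sobolev}, arXiv:1808.10392.

\end{thebibliography}

\end{document}
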